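\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sumh}{\sideset{}{^h}\sum}

\begin{document}

\title[Second moment beyond the convexity range]{Second moment of $\mathrm{GL}(3)\times\mathrm{GL}(2)$ $L$-functions\\ beyond the convexity range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F66, 11M41; Secondary 11F55, 11H06.}
\keywords{Rankin--Selberg $L$-functions, moments, lattices, incidences.}

\begin{abstract}
Fix a Hecke--Maass cusp form $\pi$ for $\mathrm{SL}(3,\Z)$, and let $M_1,M_2$ be distinct primes. We consider the second moment of $L(1/2,\pi\times f)$, where $f$ runs over the newforms of fixed weight, level $M_1M_2$ and any nebentypus modulo $M_1$. We obtain the bound predicted by the Lindel\"of hypothesis for $M_2\le M_1^{32/31}$. It was known for $M_2\le M_1^{1+\epsilon}$, the point beyond which it implies subconvexity.
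\end{abstract}

\maketitle

\section{Introduction}

For a family $\mathcal F$ of $L$-functions of conductor about $Q$, the Lindel\"of hypothesis predicts
\[
\sum_{F\in\mathcal F}|L(1/2,F)|^2\ll|\mathcal F|\,Q^\epsilon .
\]
There is a natural threshold at $|\mathcal F|=Q^{1/2}$. For a family of this size the estimate contains the convexity bound for each member, and for a family smaller by a power of $Q$ it contains a subconvex bound.

Let $\pi$ be a Hecke--Maass cusp form for $\mathrm{SL}(3,\Z)$. Young \cite{Y} proved the analogous estimate for the values $L(1/2+it_f,\pi\times f)$, where $f$ runs over the Maass forms of level one with $t_f\le T$. Qi \cite{Q} reached the threshold, which is the family $T\le t_f\le T+\sqrt T$. L.~Li \cite{Li} has given another proof, together with an extension to higher degree. In the level aspect, the large sieve of Iwaniec and Xiaoqing Li \cite{IL} for $\Gamma_1(q)$ led to the sixth moment bound of Djankovi\'c \cite{D}. Chandee and Xiannan Li \cite{CL} evaluated that moment asymptotically, with a short average on the critical line.

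Let $M=M_1M_2$ be a product of two distinct primes, and let $H_k^\star(M,\psi)$ be the set of normalized newforms of weight $k$, level $M$ and nebentypus $\psi$. Put
\[
\mathcal S_\pi(M)=\sum_{\substack{\psi\,(M_1)\\ \psi(-1)=(-1)^k}}\ \sumh_{f\in H_k^\star(M,\psi)}|L(1/2,\pi\times f)|^2,
\]
where the superscript $h$ indicates the weight $\Gamma(k-1)(4\pi)^{1-k}\|f\|^{-2}$. The expected bound is $M_1M^\epsilon$. Kumar, Mallesham and Panigrahy \cite{KMP} proved it for $k\ge3$ and $M^\epsilon\le M_2\le M_1^{1+\epsilon}$. The family has about $M_1^2M_2$ members, of conductor $M^3$, so their range ends at the threshold. Our main result crosses it.

\begin{theorem}\label{main}
Let $k\ge2$. For all distinct primes $M_1,M_2$ we have
\[
\mathcal S_\pi(M)\ll_{\pi,k,\epsilon}M^\epsilon\Big(M_1+\min\big\{M^{1/2},\,M_2^{31/32}\big\}\Big).
\]
In particular $\mathcal S_\pi(M)\ll M_1^{1+\epsilon}$ whenever $M_2\le M_1^{32/31}$.
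\end{theorem}

Since $\|f\|^2\ll M^{1+\epsilon}$, this gives a subconvex bound for every member of the family when $M_1^{1+\delta}\le M_2\le M_1^{16/15-\delta}$. At $M_2\asymp M_1^{32/31}$ it reads $L(1/2,\pi\times f)\ll M^{3/4-1/252+\epsilon}$.

We do not prove the expected bound for all $M_2$. For bounded $M_1$ that would give the Weyl bound $M^{1/2+\epsilon}$. A wider range is available on average over $M_1$.

\begin{theorem}\label{average}
Let $k\ge2$, $K\ge2$, and let $M_2$ be prime. Summing over primes $M_1\ne M_2$, we have
\[
\sum_{K\le M_1\le2K}\mathcal S_\pi(M_1M_2)\ll_{\pi,k,\epsilon}(KM_2)^\epsilon\big(K^2+(KM_2)^{1/2}\big).
\]
This is the expected bound when $M_2\le K^3$.
\end{theorem}

From now on we write
\[
q=M_1,\qquad p=M_2,\qquad R=p^{1/32}.
\]
The proof uses neither the Petersson formula nor Voronoi summation. We bound the moment by the $L^2$-norm of a $\mathrm{GL}(3)$ form on an orbit of $\mathrm{SL}(2)$. This link between moments and restriction norms is the one used by Li and Young \cite{LY}, and the use of a unipotent translate of a fixed vector follows Venkatesh \cite{V}. Thickening the orbit leads to a lattice point problem, for which the geometry of numbers gives $\mathcal S_\pi(M)\ll M^\epsilon(q+M^{1/2})$.

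The main task is to find cancellation in the error term of that problem. For $q\asymp p$ it is, roughly, the average of $G(z\cdot\xi_1/z\cdot\xi_2)$ over integer vectors $|\xi_i|\le p^{1/6}$ and over an unknown set of $p$ points $z\in\PP^2(\F)$. Here $G$ is a bounded function of mean zero on $\PP^1(\F)$. In the spirit of Burgess \cite{B}, we write $(\xi_1,\xi_2)=\Xi g$, where $\Xi$ is a $3\times4$ matrix and $g$ is a $4\times2$ matrix of size $R$. Degenerate cases apart, the points $z\Xi$ occupy a proportion $R^{-12}$ of $\PP^3(\F)$, while the average over $g$ has fourth moment $O(R^{-16}+p^{-1/2})$. H\"older's inequality then saves a factor $R$. The precise statements are Lemmas \ref{char} and \ref{sieve}. The second uses the recent Szemer\'edi--Trotter theorem over $\F$ of Lewko \cite{Le} and of Miao and Xie \cite{MX}.

Implied constants may depend on $\pi$, $k$ and $\epsilon$. We write $e(x)=e^{2\pi ix}$, and $\E$ for an average over a finite set.

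\section{Preliminaries}

\subsection{Automorphic forms}
Let $\mathbf G=\mathrm{SL}(2,\R)$, $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, $a(y)=\diag(y^{1/2},y^{-1/2})$ and $U=n(\Z)$. A newform $f$ lifts to the function
\[
\tilde f(h)=\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}\,\mathcal W_k(a(n)h),\qquad \mathcal W_k(h)=j(h,i)^{-k}e(hi),
\]
on $\mathbf G$. Fix a smooth function $\mathcal W_0$ on $\mathbf G$, compactly supported modulo $n(\R)$, with $\mathcal W_0(n(x)h)=e(x)\mathcal W_0(h)$ and $\int_{U\backslash\mathbf G}\mathcal W_0\overline{\mathcal W_k}=1$. Then
\begin{equation}\label{unfold}
\int_{U\backslash\mathbf G}\mathcal W_0(a(n)h)\overline{\tilde f(h)}\dd h=\sqrt n\,\overline{\lambda_f(n)}.
\end{equation}
Fix also $V\in C_c^\infty((1,2))$ with $\int V(x)\dd x/x=1$.

We associate to $g\in\mathrm{GL}(3,\R)$ the lattice $\Z^3g$. A smooth vector $\phi$ in the representation generated by $\pi$ is then a bounded function on lattices up to homothety. It is a Hecke eigenfunction, and $\lambda_\pi(1,p),\lambda_\pi(p,1)\ll p^{1/2}$. Hence its sum over all sublattices, or all superlattices, of index $p$ of a given lattice is $O(p^{3/2})$. It has the Fourier expansion (see \cite[Chapter 6]{G})
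\begin{equation}\label{fourier}
\phi(g)=\sum_{\gamma\in U\backslash\mathrm{GL}(2,\Z)}\ \sum_{m,n\ge1}\frac{\lambda_\pi(m,n)}{mn}\,\mathcal W_\phi\big(\diag(mn,m,1)\diag(\gamma,1)g\big).
\end{equation}
By \cite[Proposition 5]{J}, every smooth function on $\mathrm{GL}(2,\R)$ which transforms by $e(x)$ under $n(x)$, and has compact support modulo $n(\R)$, is the restriction of some $\mathcal W_\phi$. We fix $\phi$ so that this restriction vanishes for negative determinant and
\[
\mathcal W_\phi(\diag(th,1))=V(t^2)\mathcal W_0(h)\qquad(t>0,\ h\in\mathbf G).
\]

\subsection{The central value}
For $f\in H_k^\star(M,\psi)$ put
\[
S_f(N)=\sum_{(m,M)=1}\sum_{n\ge1}\frac{\lambda_\pi(m,n)\psi(m)\lambda_f(n)}{m\sqrt n}V\Big(\frac{m^2n}N\Big)
=\frac1{2\pi i}\int_{(2)}\widetilde V(s)N^sL(\tfrac12+s,\pi\times f)\dd s,
\]
where $\widetilde V$ is the Mellin transform. This vanishes for $N\le1/2$. The $L$-function is entire and has conductor $M^3$, so moving the contour to $\Re s=-2$ gives $S_f(N)\ll M^6N^{-2}$. By Mellin inversion $L(1/2,\pi\times f)=\int_0^\infty S_f(N)\dd N/N$. Therefore
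\begin{equation}\label{afe}
|L(1/2,\pi\times f)|^2\ll\log M\int_{1/2}^{M^4}|S_f(N)|^2\frac{\dd N}N+M^{-4}.
\end{equation}

\subsection{Lattices}
For a lattice $\Lambda$ we write $\Lambda^*$ for the dual, $d(\Lambda)$ for the covolume, $\min\Lambda$ for the length of a shortest nonzero vector, and $N_\Lambda(\rho)$ for the number of nonzero vectors of length at most $\rho$. A pair of vectors is \emph{primitive} if it extends to a basis. If $s_1\le\dots\le s_n$ are the successive minima, then
\[
1+N_\Lambda(\rho)\asymp\prod_i(1+\rho/s_i),\qquad \prod_i s_i\asymp d(\Lambda),\qquad s_n\asymp1/\min\Lambda^*.
\]
We use the following standard consequences.
\begin{itemize}
\item[(a)] If $\rho\gg s_n$, there are $\asymp\rho^n/d(\Lambda)$ vectors of length at most $\rho$. A proportion $O(s_n/\rho)$ of them lie in any given proper subspace.
\item[(b)] If $n=2$, any disc of radius $\rho$ contains $O(1+\rho/\min\Lambda+\rho^2/d(\Lambda))$ lattice points. A symmetric convex set of area $\mathcal A$ contains $O(1+\mathcal A/d(\Lambda))$ primitive vectors.
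\item[(c)] If $n=3$, the number of primitive sublattices of rank two and covolume at most $D$ is $O\big(1+D^2/(d(\Lambda)\min\Lambda)+D^3/d(\Lambda)^2\big)$.
\end{itemize}
Let $\mathcal X$ be the space of unimodular lattices in $\R^3$, with its invariant probability measure.

\begin{lemma}[Siegel \cite{S}, Rogers \cite{R}]\label{siegel}
For $j=1,2$ and $\omega$ integrable on $(\R^3)^j$, the mean over $\mathcal X$ of the sum of $\omega$ over the linearly independent $j$-tuples in $\Lambda$ is $\int\omega$. The variance of $N_\Lambda(\rho)$ is $O(\rho^3)$.
\end{lemma}

\subsection{Characters on a projective line}\label{types}
A \emph{type} on a projective line $\ell$ over $\F$ is a set $\{a,b\}$ of one or two points. A projective coordinate is \emph{adapted} to it if it sends it to $\{0,\infty\}$ when $a\ne b$, and to $\{\infty\}$ when $a=b$. This identifies $\ell\setminus\{a,b\}$ with $\F^\times$ or with $\F$; we write both groups multiplicatively. Their characters, extended by zero, are the characters of type $\{a,b\}$. Up to constant factors, the set of these does not depend on the adapted coordinate. Weil's bound \cite{W} gives
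\begin{equation}\label{weil}
\sum_{Q\in\ell}\chi(Q)\chi'(Q)\ll p^{1/2}
\end{equation}
if $\chi,\chi'$ have different types and are not both trivial.

Given three distinct lines in a projective plane, give each the type cut out by the other two. By the theorem of Menelaus, or its additive form if the lines are concurrent, there are adapted coordinates in which collinearity of three points, one on each line and none a vertex, reads $s_1s_2s_3=1$.

\subsection{Incidences}
Any $m$ points and $n$ lines in $\PP^2(\F)$ determine
\begin{equation}\label{st}
O\big((mn)^{2/3}+m+n+mn/p\big)
\end{equation}
incidences. This is \cite[Theorem 1]{Le}, applied in three affine charts; see also \cite{MX}.

\begin{lemma}\label{rich}
Let $\mu$ be a measure on $\PP^2(\F)$ of total mass at most $1$, in which each point has mass at most $1/p$. The lines can be divided into rich and poor ones so that
\[
\sum_{\ell\ \mathrm{rich}}\mu(\ell)\ll1,\qquad\sum_{\ell\ \mathrm{poor}}\mu(\ell)^3\ll\frac{\log p}p.
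\]
\end{lemma}
\begin{proof}
The measure is a convex combination of measures $p^{-1}\mathbf 1_{\mathcal P}$ with $|\mathcal P|\le p$. By \eqref{st}, the masses of any $n$ lines add up to $O(n^{2/3}p^{-1/3}+1)$. Order the lines by decreasing mass and call the first $\lfloor\sqrt p\rfloor$ rich. For $n>\sqrt p$ the $n$-th line has mass $O((np)^{-1/3})$.
\end{proof}

\section{Bessel's inequality}

Let $\Gamma=\Gamma_1(q)\cap\Gamma_0(p)$, and let $u(x)$ be the $3\times3$ identity matrix with $x$ added in the upper right corner. Put
\[
P(h)=p^{-1/2}\sum_{j\,(p)}\phi\Big(u\Big(\frac1q+\frac jp\Big)\diag(N^{-1/2}h,1)\Big),\qquad
\mathcal S(N)=\sum_\psi\sumh_{f\in H_k^\star(M,\psi)}|S_f(N)|^2.
\]

\begin{lemma}\label{bessel}
We have $\mathcal S(N)\ll M^{-1}\int_{\Gamma\backslash\mathbf G}|P(h)|^2\dd h$.
\end{lemma}
\begin{proof}
Write $c$ for the lower left entry of $\gamma$. By \eqref{fourier},
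\begin{gather*}
P=p^{1/2}\sum_{m,n}\frac{\lambda_\pi(m,n)}{mn}V\Big(\frac{m^2n}N\Big)P_{m,n},\\
P_{m,n}(h)=\sum_{\substack{\gamma\in U\backslash\mathrm{SL}(2,\Z)\\ p\mid mc}}e\Big(\frac{mc}q\Big)\mathcal W_0(a(n)\gamma h).
\end{gather*}
Each $P_{m,n}$ is left $\Gamma$-invariant. If $p\mid m$ or $q\mid m$, it is invariant under $\Gamma_1(q)$ or $\Gamma_0(p)$ respectively, and so is orthogonal to the newforms of level $M$. For $(m,M)=1$ we claim that, on $\Gamma\backslash\mathbf G$,
\begin{equation}\label{inner}
\langle P_{m,n},\tilde f\rangle=\varepsilon_f\,q\,\psi(m)\sqrt n\,\lambda_{f^\dagger}(n),
\end{equation}
where $|\varepsilon_f|=1$ and $f\mapsto f^\dagger$ is a norm-preserving permutation of $H_k^\star(M,\psi)$. With $\mathfrak g$ denoting the Gauss sum,
\[
e\Big(\frac{mc}q\Big)=\frac q{q-1}\mathbf 1_{q\mid c}-\frac1{q-1}+\frac1{q-1}\sum_{\chi\ne\chi_0}\mathfrak g(\bar\chi)\chi(mc).
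\]
The second term gives a function of level $p$. The first gives a function with trivial nebentypus, and the term $\chi$ gives one with nebentypus $\chi$. Since $[\Gamma_0(M):\Gamma]=q-1$, the claim for trivial $\psi$ follows from \eqref{unfold}, with $f^\dagger=f$.

Let $\psi$ be nontrivial. The $\gamma$ with $(c,M)=p$ form the double coset $U\gamma_0\Gamma_0(M)$, where $\gamma_0=\left(\begin{smallmatrix}q&*\\p&*\end{smallmatrix}\right)$, and the corresponding cusp has width $q$. Unfolding gives
\[
\langle P_{m,n},\tilde f\rangle=\mathfrak g(\bar\psi)\psi(mp)\int_{n(q\Z)\backslash\mathbf G}\mathcal W_0(a(n)h)\overline{\tilde f(\gamma_0^{-1}h)}\dd h.
\]
Now $\diag(1,q)\gamma_0$ is an Atkin--Lehner matrix at $q$. By \cite{AL}, $\tilde f(\gamma_0^{-1}h)=\varepsilon\tilde f_1(a(1/q)h)$, where $|\varepsilon|=1$, $f_1\in H_k^\star(M,\bar\psi)$, $\|f_1\|=\|f\|$ and $|\lambda_{f_1}(q)|=1$. By \eqref{unfold} the integral is $\bar\varepsilon\sqrt{nq}\,\overline{\lambda_{f_1}(q)\lambda_{f_1}(n)}$. This proves \eqref{inner}, with $f^\dagger$ the form dual to $f_1$.

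Thus $|\langle P,\tilde f\rangle|=qp^{1/2}|S_{f^\dagger}(N)|$. The functions $\tilde f$ are pairwise orthogonal and $\langle\tilde f,\tilde f\rangle\asymp q\|f\|^2$. Bessel's inequality completes the proof.
\end{proof}

Let $\mathcal Y$ be the space of pairs $y=(\Lambda,\Lambda')$, where $\Lambda\in\mathcal X$ and $\Lambda'\subset\Lambda$ has index $p$. It is a homogeneous space for $\mathrm{SL}(3,\R)$, with invariant probability measure $\dd y$. The maps $y\mapsto\Lambda$ and $y\mapsto p^{-1/3}\Lambda'$ are coverings of $\mathcal X$ of degree $p^2+p+1$.

We call a measure $\mu$ on $\mathcal Y$ \emph{admissible} if $\mu\le p\dd y$ and its images under both maps are at most the invariant measure on $\mathcal X$. For such $\mu$, Lemma \ref{siegel} gives upper bounds for each of $\Lambda,\Lambda',\Lambda^*,\Lambda'^*$, after rescaling. For $W>0$ put
\[
r(y)=\#\big\{(x,w)\in\Lambda^*\times\Lambda':\ x,w\text{ primitive},\ x\cdot w=q,\ |x|\le2q/W,\ |w|\le2W\big\}.
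\]

\begin{lemma}\label{thick}
There is an admissible measure $\mu$, depending only on $\phi$ and $p$, such that for $W=(N/p)^{1/3}$ we have
\[
\mathcal S(N)\ll q+\frac pq\int r\dd\mu.
\]
\end{lemma}
\begin{proof}
Put $\Phi(y)=p^{-1/2}\sum\phi(\Lambda_1)$, summed over the $p+1$ lattices with $\Lambda\subsetneq\Lambda_1\subsetneq p^{-1}\Lambda'$. Then $|\Phi|^2\ll p$. For fixed $\Lambda$, the superlattices $\Lambda_1$ of index $p$ are the points of a projective plane, and the $\Lambda'$ are its lines. Hence
\[
\sum_{\Lambda'}|\Phi(\Lambda,\Lambda')|^2=\sum_{\Lambda_1}|\phi(\Lambda_1)|^2+\frac1p\Big|\sum_{\Lambda_1}\phi(\Lambda_1)\Big|^2\ll p^2.
\]
The same holds with the roles of $\Lambda$ and $\Lambda'$ exchanged, and for any fixed derivative of $\phi$. Let $\mathcal U$ be the set of $u\in\mathrm{SL}(3,\R)$ with $\|u^{\pm1}\|\le2$. By the Sobolev inequality on $\mathcal U$, there is therefore an admissible measure $\mu=\varrho(y)\dd y$ with $|\Phi(y)|^2\ll\int_{\mathcal U}\varrho(yu)\dd u$ for all $y$.

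Let $y_0$ be the pair obtained by scaling by $p^{-1/3}$ the lattices
\[
\langle(p,0,p/q),(0,1,0),(0,0,1)\rangle\supset\langle(p,0,p/q),(0,p,0),(0,0,1)\rangle.
\]
Up to the same scaling, the lattices $\Z^3u(1/q+j/p)$ are $p$ of the $p+1$ lattices in $\Phi(y_0)$. So, with $\mathbf G$ in the upper left corner and $b=\diag(N^{-1/6},N^{-1/6},N^{1/3})$,
\[
P(h)=\Phi(y_0hb)+O(p^{-1/2}).
\]
The error term contributes $O(q/p)$ in Lemma \ref{bessel}. The stabilizer $\Gamma'$ of $y_0$ has covolume $\asymp p^2$, and one checks from the bases above that $\Gamma'\cap\mathbf G=\Gamma$. Unfolding,
\[
\int_{\Gamma\backslash\mathbf G}|\Phi(y_0hb)|^2\dd h\ll\int_{\Gamma\backslash\mathrm{SL}(3,\R)}\varrho(y_0g)\int_{\mathbf G}\mathbf 1_{\mathcal U}(b^{-1}h^{-1}g)\dd h\dd g.
\]
The inner integral is bounded, and vanishes unless $g\in\mathbf Gb\,\mathcal U$.

The vectors $x_0=qp^{1/3}(0,0,1)$ and $w_0=p^{-1/3}(0,0,1)$ are primitive in the lattices $\Lambda^*$ and $\Lambda'$ of $y_0$, and their joint stabilizer is $\mathbf G$. If $g\in\mathbf Gb\,\mathcal U$, then $(x_0\,{}^tg^{-1},w_0g)$ is counted by $r(y_0g)$. Different cosets in $\Gamma\backslash\Gamma'g$ give different pairs. So the right side is $O(p^2\int r\dd\mu)$, and we apply Lemma \ref{bessel}.
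\end{proof}

No automorphic forms occur in what remains to be proved.

\begin{proposition}\label{count}
For every admissible $\mu$ and every $W>0$,
\[
\int r\dd\mu\ll\frac{q^2}p+p^\epsilon q\min\Big\{\Big(\frac qp\Big)^{1/2},\frac1R\Big\}.
\]
\end{proposition}

\section{Poisson summation}

\subsection{A first bound}
The involution $(\Lambda,\Lambda')\mapsto p^{1/3}(\Lambda'^*,\Lambda^*)$ preserves admissibility. It exchanges the roles of $x$ and $w$, and replaces $W$ by $qp^{1/3}/W$. We may therefore assume that $W\le q^{1/2}p^{1/6}$. Put $X=q/W$. The vectors $w$ counted by $r$ satisfy $|w|\ge W/2$. They are primitive in $\Lambda$ as well, since $p\nmid q$.

\begin{lemma}\label{first}
We have $\int r\dd\mu\ll q^2/p+qWp^{-2/3}$.
\end{lemma}
\begin{proof}
Let $W_1=Wp^{-1/3}$, so that $W_1\le X$. Given $w$, the vectors $x$ lie in a translate of $\Lambda^*\cap w^\perp$, which has covolume $|w|$. If $n$ is a shortest vector of this lattice, there are $O(1+X/|n|+X^2/W)$ of them by (b). Thus
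\[
r(y)\ll\Big(\frac X{W_1}+\frac{X^2}W\Big)N_{\Lambda'}(2W)
+\sum_{\substack{n\in\Lambda^*\ \mathrm{primitive}\\|n|\le W_1}}\frac X{|n|}\Big(1+\frac{W^2}{d(\Lambda'\cap n^\perp)}\Big),
\]
where (b) was used again to count the primitive $w\perp n$. We have $d(\Lambda'\cap n^\perp)=p|n|$ unless $n$ lies in $p\Lambda'^*$, a lattice of covolume $p^2$; in that case $d(\Lambda'\cap n^\perp)=|n|$. Lemma \ref{siegel} gives
\[
\int r\dd\mu\ll XW_1^2+X^2W^2/p+XW_1W^2/p,
\]
which is the stated bound.
\end{proof}

This proves Proposition \ref{count} if $p$ is bounded, if $q\ge p$, if $q\le p/R^2$, or if $W\le p^{2/3}/R$. Put $T=W/\sqrt q$. In the rest of the proof $p=R^{32}$ is large and
\begin{equation}\label{range}
R^{30}\le q\le R^{32},\qquad R^{13/3}\le T\le R^{16/3}.
\end{equation}

\subsection{The main term}
Fix nonnegative Schwartz functions $\omega_1,\omega_2$ on $\R^3$ which are at least $1$ on $1/2\le|v|\le2$, such that $\omega_1\in C_c^\infty(\R^3\setminus\{0\})$ and $\widehat\omega_2\in C_c^\infty(\R^3)$. We detect the equation $x\cdot w=q$ by an integral and apply Poisson summation in $x$:
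\begin{equation}\label{poisson}
r(y)\le\sum_{w\in\Lambda'}\sum_{\substack{x\in\Lambda^*\\x\cdot w=q}}\omega_1\Big(\frac wW\Big)\omega_2\Big(\frac xX\Big)
=X^3\int_0^1e(-qt)\sum_{\substack{\xi\in\Lambda^2\\\xi_1\in\Lambda'}}\Omega\Big(\frac{\xi g_t}T\Big)\dd t.
\end{equation}
Here $\Omega(\xi)=\omega_1(\xi_1)\widehat\omega_2(\xi_2)$ and $g_t=n(-t)a(1/q)$. A $j$-tuple of vectors is regarded as a linear map $\R^j\to\R^3$, so that $\xi g_t/T=(\xi_1/W,X(\xi_2-t\xi_1))$.

Write the right side of \eqref{poisson} as $\mathcal M+\mathcal E$, according as $\xi$ has rank one or two. In rank one, put $\xi=(dv,jv)$ with $v$ primitive in $\Lambda$ and $d\ge1$. The sum over $j$ and the integral give
\[
\sum_{j\,(d)}e\Big(-\frac{qj}d\Big)\int_\R e(qt)\,\widehat\omega_2(Xt\xi_1)\dd t\ll\frac{d\,\mathbf 1_{d\mid q}}{XW}.
\]
When $d\mid q$ we have $v\in\Lambda'$ and $|v|\ll W/d$. Lemma \ref{siegel} now shows that $\int|\mathcal M|\dd\mu\ll q^2/p$.

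Define $\mathcal M_1,\mathcal E_1$ in the same way with $\Lambda$ in place of $\Lambda'$. Then $\int_{\mathcal X}|\mathcal M_1|\ll q^2$ and $\mathcal M_1+\mathcal E_1\ge0$. By Lemma \ref{siegel}, the mean of the sum over $\xi$ of rank two does not depend on $t$, so $\int_{\mathcal X}\mathcal E_1=0$. It follows that $\int_{\mathcal X}|\mathcal E_1|\ll q^2$. Hence
\begin{equation}\label{centred}
\int r\dd\mu\ll\frac{q^2}p+\int\Big|\mathcal E-\frac{\mathcal E_1}{p+1}\Big|\dd\mu.
\end{equation}

\subsection{Reduction theory}
Given $y$, choose $z\in\Lambda^*$ with $\Lambda'=\{v\in\Lambda:z\cdot v\equiv0\ (p)\}$. For $\xi\in\Lambda^j$, let $z\xi$ be the resulting linear form on $\F^j$. It is well defined up to a nonzero scalar.

\begin{lemma}\label{reduction}
We have
\[
\int r\dd\mu\ll\frac{q^2}p+\frac{\sqrt q}{T^3}\sum_YY^{-2}\int|\mathcal F_Y|\dd\mu,\qquad
\mathcal F_Y=\sum_{\substack{\xi\in\Lambda^2\\\mathrm{rank}\,2}}\ \sum_{\substack{\sigma\in\PP^1(\F)\\z\xi\sigma=0}}G_Y(\xi^\flat,\sigma).
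\]
Here $Y$ runs over powers of $2$ with $1\le Y\ll\sqrt q$, and $\xi^\flat=\xi a(Y^2)/T$. The functions $G_Y(\cdot,\sigma)$ do not depend on $y$. They are smooth and supported in a fixed compact set $\mathcal C\subset(\R^3)^2\setminus\{0\}$, and for every fixed derivative $\partial$
\[
\sum_\sigma G_Y(\cdot,\sigma)=0,\qquad \partial G_Y\ll1,\qquad\sum_\sigma|\partial G_Y(\cdot,\sigma)|^2\ll q.
\]
\end{lemma}
\begin{proof}
For each $t$ choose $\gamma_t\in\mathrm{SL}(2,\Z)$ and $Y=Y_t$ so that $a(Y^{-2})\gamma_tg_t$ lies in a fixed compact set. For $0\le j<Y^2$ and $\gamma=n(j)\gamma_t$, the matrix $c=a(Y^{-2})\gamma g_t$ is still bounded. Replace $\xi$ by $\xi\gamma$ in \eqref{poisson} and average over $j$. Since $X^3/q=\sqrt q/T^3$, this gives
\[
\mathcal E=\frac{\sqrt q}{T^3}\sum_YY^{-2}\sum_{\mathrm{rank}\,\xi=2}\ \sum_{z\xi\sigma=0}\Omega_Y(\xi^\flat,\sigma),\qquad
\Omega_Y(\xi^\flat,\sigma)=q\sum_j\int e(-qt)\Omega(\xi^\flat c)\dd t.
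\]
The integral is over those $t$ for which $Y_t=Y$ and the first column of $\gamma$ reduces to $\sigma$. The same formula without the condition $z\xi\sigma=0$ gives $\mathcal E_1$.

The first column of $\gamma$ is a primitive vector in a box with sides $O(\sqrt qY)$ and $O(\sqrt q/Y)$. By (b) there are $O(q)$ such vectors, and $O(1)$ of them reduce to a given $\sigma$, because $q\le p$. If $(t,j)$ and $(t',j')$ give the same first column, then $\gamma^{-1}\gamma'=n(i)$ with $i\in\Z$, and $c^{-1}c'=n(q(t-t'+i))$ is bounded. So $t$ is confined to a set of measure $O(1/q)$, and $t$ determines $j$. Hence $\partial\Omega_Y\ll1$, and $\Omega_Y$ vanishes for all but $O(q)$ values of $\sigma$.

Let $G_Y$ be $\Omega_Y$ minus its mean over $\sigma$. If $z\xi\ne0$, exactly one $\sigma$ has $z\xi\sigma=0$, and subtracting the mean accounts for $\mathcal E_1/(p+1)$. Each $\xi$ with $z\xi=0$ causes an error $O(q)$. These $\xi$ lie in $\Lambda'^2$, so by Lemma \ref{siegel} their mean number is $O(T^6/p^2)$. They contribute $O(q^{3/2}T^3p^{-2})=O(q^2/p)$ to \eqref{centred}.
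\end{proof}

The inner sum in $\mathcal F_Y$ is always $O(1)$, since it vanishes when $z\xi=0$. We shall prove that
\begin{equation}\label{goal}
\int|\mathcal F_Y|\dd\mu\ll p^\epsilon Y^2\Big(\frac{T^6}{R^2}+\frac{T^3\sqrt q}R\Big).
\end{equation}
Lemma \ref{siegel} gives the trivial bound $O(T^6)$, so we may assume that $Y<R$.

\section{Lifting to four variables}

\subsection{A family of lines}
A primitive pair $g=(g_1,g_2)$ in $\Z^4$ spans a line in $\PP^3(\F)$, which we also call $g$. Put $|g|=|g_1\wedge g_2|$.

\begin{lemma}\label{family}
There is a set $\mathcal G$ of $J\gg R^8/Y^2$ primitive pairs with $|g_1|\ll R/Y$, $|g_2|\ll RY$ and $|g|\asymp R^2$, whose lines are distinct. The proportion of pairs $(g,g')\in\mathcal G^2$ whose lines are not skew is $O(Y^4R^{-4}\log p)$.
\end{lemma}
\begin{proof}
Put $R_1=R/Y$ and $R_2=RY$. There are $\gg R_1^4$ primitive $g_1$ with $R_1/2\le|g_1|\le R_1$. The projection of $\Z^4$ to $g_1^\perp$ has covolume $1/|g_1|$ and is generated by vectors of length at most $1$. So it has $\gg R_1R_2^3$ primitive vectors of length between $R_2/2$ and $R_2$. Lift each to a shortest $g_2\in\Z^4$. By (b), each plane arises $O(1)$ times, and we keep one pair for each plane. This gives $J\gg R_1^5R_2^3=R^8/Y^2$. All minors of a matrix $(g,g')$ are $O(R^4)$, so its rank modulo $p$ is its rank over $\mathbb Q$. In particular the lines are distinct.

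A pair which is not skew gives $Y^4$ singular matrices $(g_1,g_2+jg_1,g_1',g_2'+j'g_1')$, with $0\le j,j'<Y^2$. By Katznelson \cite{K}, there are $O(R_1^{12}\log p)$ singular integer $4\times4$ matrices with entries $O(R_1)$. To allow a column of size $O(R_2)$, cover its range by $O(Y^8)$ cubes of side $R_1$ and take differences within each cube. As the determinant is linear in that column, this costs a factor $O(Y^8)$. So there are $O(Y^{-4}Y^{16}R_1^{12}\log p)=O(R^{12}\log p)$ pairs which are not skew.
\end{proof}

\subsection{The lift}
Call $y$ \emph{good} if
\[
\min\Lambda^*\ge1/R,\qquad\min\Lambda'\ge p^{1/3}/R,\qquad\min\Lambda'^*\ge p^{-1/3}/R.
\]
By Lemma \ref{siegel} the other $y$ have $\mu$-measure $O(R^{-3})$, and for $\rho\ge R$ the integral of $N_\Lambda(\rho)^2$ over them is $O(\rho^6R^{-3})$. In $\mathcal F_Y$ we have $|\xi_1|\ll T/Y$ and $|\xi_2|\ll TY$. So by Cauchy's inequality these $y$ contribute $O(T^6R^{-3})$ to \eqref{goal}.

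Let $y$ be good. By (a) and \eqref{range}, dropping the rank condition changes $\mathcal F_Y$ by $O(T^5RY)=O(T^6R^{-2})$. Put $H=T/R$, so that
\[
R^{10/3}\le H\le R^{13/3}.
\]
Since $0\notin\mathcal C$, a partition of unity provides $\omega_3\in C_c^\infty((\R^3)^4)$, supported on quadruples which span $\R^3$, with $\int\omega_3(\xi,\xi')\dd\xi'=1$ for every $\xi\in\mathcal C$.

For $g\in\mathcal G$ put $g^\flat=g\,a(Y^2)/R$, and let $g^\perp$ be an orthonormal basis of the orthogonal complement of $g$ in $\R^4$. The matrices $(g^\flat,g^\perp)$ lie in a fixed compact subset of $\mathrm{GL}(4,\R)$. The map $\Xi\mapsto\Xi g$ sends $\Lambda^4$ onto $\Lambda^2$, and $\Xi\mapsto\Xi g^\perp$ identifies each fibre with a translate of a lattice in $\R^6$. This lattice is the tensor product of $\Lambda$ with the lattice of integer vectors orthogonal to $g$. It has covolume $|g|^3$ and is generated by vectors of length $O(R\cdot R^2)=O(HR^{-1/3})$. Poisson summation therefore gives, for $\xi^\flat\in\mathcal C$,
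\[
\sum_{\Xi g=\xi}\omega_3(\xi^\flat,\Xi g^\perp/H)=H^6|g|^{-3}\big(1+O(p^{-1})\big).
\]
We insert this in $\mathcal F_Y$ and average over $g\in\mathcal G$. As $(\Xi g)^\flat=\Xi g^\flat/H$, we obtain
\[
\mathcal F_Y=\frac{R^6}{H^6}\sum_{\Xi\in\Lambda^4}F(\Xi/H,z\Xi)+O(T^6R^{-2}),
\]
where, for a linear form $Z$ on $\F^4$,
\[
F(\Upsilon,Z)=\frac1J\sum_{g\in\mathcal G}\frac{|g|^3}{R^6}\,\omega_3(\Upsilon g^\flat,\Upsilon g^\perp)\sum_{Zg\sigma=0}G_Y(\Upsilon g^\flat,\sigma).
\]

\subsection{Separation of variables}
In the variable $\Upsilon$, the function $F$ is supported in a fixed compact set $\mathcal K$ of maps $\R^4\to\R^3$ of rank three. If $\partial$ denotes the mixed derivative in all twelve entries, then $|F(\Upsilon,Z)|\le\int_{\mathcal K}|\partial F(\Upsilon',Z)|\dd\Upsilon'$. It follows that
\begin{equation}\label{lifted}
\int|\mathcal F_Y|\dd\mu\ll\frac{T^6}{R^2}+\frac{R^6}{H^6}\sup_F\int\sum_{\Xi\in\Lambda^4\cap H\mathcal K}|F(z\Xi)|\dd\mu.
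\end{equation}
The supremum is over functions of the form
\begin{equation}\label{shape}
F=\frac1J\sum_{g\in\mathcal G}f_g,\qquad f_g(Z)=\sum_{P\in g,\ Z(P)=0}G_g(P),
\end{equation}
where each $G_g$ is a function on the $p+1$ points of the line $g$ with
\[
\sum_PG_g(P)=0,\qquad|G_g|\le1,\qquad\sum_P|G_g(P)|^2\le\alpha p,\qquad\alpha=q/p.
\]
Note that $|f_g|\le1$ and $\alpha\ge p^{-1/16}$.

\section{Character sum}

For $F$ as in \eqref{shape}, let $\Psi=J^{-2}\sum f_g\overline{f_{g'}}$, summed over the ordered pairs of skew lines in $\mathcal G$. This function is real, and Lemma \ref{family} gives
\begin{equation}\label{skew}
|F|^2=\Psi+O(Y^4R^{-4}\log p).
\end{equation}
Put $\widehat\Psi(v)=\E_Z\Psi(Z)e(-Z(v)/p)$.

\begin{lemma}\label{char}
We have $|\widehat\Psi|\le p^{-2}$ and $\E\,\Psi^2\ll\alpha^2(J^{-2}+p^{-1/2})$.
\end{lemma}
\begin{proof}
We have $f_g(Z)=p^{-1}\sum_vG_g(v)e(Z(v)/p)$, summed over the nonzero vectors of the subspace $g$. Skew lines are complementary subspaces, and the first claim follows.

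For the second we estimate $I=\E f_1f_2f_3f_4$. Here $f_i$ is attached to a line $\ell_i\in\mathcal G$ and a function $G_i$, possibly conjugated, and the pairs $\ell_1,\ell_2$ and $\ell_3,\ell_4$ are skew. We may exchange the two pairs, or the two lines of a pair. Errors $O(1/p)$ in $I$ are acceptable, as $1/p\le\alpha^2p^{-1/2}$. In the formula
\begin{equation}\label{project}
I=\frac1p\sum_{P\in\ell_4}G_4(P)\,\E_{Z(P)=0}\,f_1f_2f_3
\end{equation}
we may therefore ignore $O(1)$ points $P$. The inner average is in effect over the lines of the plane obtained by projecting from $P$.

\medskip\noindent\emph{Case 1: two of the lines coincide.}
The $O(J^2)$ quadruples with $\{\ell_1,\ell_2\}=\{\ell_3,\ell_4\}$ have $|I|\le\E|f_1|^2\,\E|f_2|^2\le\alpha^2$. Otherwise suppose that $\ell_1=\ell_3$ and $\ell_2\ne\ell_4$. For $P\notin\ell_2$, the lines $\ell_1,\ell_2$ project to distinct lines. The inner average in \eqref{project} is then $p^{-2}(\sum G_1G_3)(\sum G_2)+O(1/p)=O(1/p)$.

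\medskip\noindent\emph{Case 2: the lines are distinct and three are pairwise skew.}
Say these are $\ell_1,\ell_2,\ell_4$. For all but two points $P$, the projections of $\ell_1,\ell_2,\ell_3$ are distinct. By \S\ref{types}, the inner average in \eqref{project} is $p^{-2}\mathcal T_P+O(1/p)$, where
\[
\mathcal T_P=\sum_{s_1s_2s_3=1}G_1(s_1)G_2(s_2)G_3(s_3).
\]
Put $E_i(P)=\|G_i*G_i\|_2^2$, the convolution being taken in the group attached to $P$. By Cauchy's inequality and Plancherel's theorem,
\[
|\mathcal T_P|\le(\alpha p)^{1/2}E_1(P)^{1/4}E_2(P)^{1/4}.
\]

The type on $\ell_1$ consists of $a(P)=\ell_1\cap\langle\ell_2,P\rangle$ and $b(P)=\ell_1\cap\langle\ell_3,P\rangle$. The map $a:\ell_4\to\ell_1$ is a projective isomorphism. For an involution $\iota$ of $\ell_1$ put $C(\iota)=\sum_QG_1(Q)G_1(\iota Q)$. The involution $\iota:s\mapsto t/s$ sends $a(P)$ to $b(P)$, and $G_1*G_1(t)=C(\iota)+O(1)$. Hence
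\[
E_1(P)\ll p+\sum_{\iota:\ \iota a(P)=b(P)}|C(\iota)|^2.
\]
For given $\iota$, the condition says that $\iota a(P)$, $P$ and $\ell_3$ are coplanar. This is a quadratic equation in $P$. It has at most two solutions unless it holds identically, which happens for at most one $\iota$.

The relation $Q'=\iota Q$ is given by a symmetric bilinear form. So it says that the product $QQ'$ lies on a line of the plane $\PP(\mathrm{Sym}^2\F^2)$, and different involutions give different lines. Let $G^{(2)}$ be the push-forward of $G_1(Q)G_1(Q')$ to this plane. It has sum zero and $\|G^{(2)}\|_2^2\le2(\alpha p)^2$. Therefore
\[
\sum_\iota|C(\iota)|^2\le\sum_{\text{lines }\ell}\Big|\sum_{\ell}G^{(2)}\Big|^2=p\,\|G^{(2)}\|_2^2\le2\alpha^2p^3.
\]
The exceptional involution has $|C(\iota)|\le\alpha p$. Thus $\sum_PE_1(P)\ll\alpha^2p^3$, and likewise for $E_2$. H\"older's inequality in \eqref{project} now gives $I\ll\alpha^2p^{-1/2}$.

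\medskip\noindent\emph{Case 3: the lines are distinct and no three are pairwise skew.}
Every line then meets a line of the other pair. So we may assume that $\ell_1$ meets $\ell_3$ and $\ell_2$ meets $\ell_4$. The planes $\langle\ell_1,\ell_3\rangle$ and $\langle\ell_2,\ell_4\rangle$ meet in a line $\ell_0$, different from each $\ell_i$. Apply \S\ref{types} to the triples $\ell_0,\ell_1,\ell_3$ and $\ell_0,\ell_2,\ell_4$, and expand $G_i=\sum_\chi c_i(\chi)\chi$ on the resulting groups. Then $\sum|c_i(\chi)|^2\ll\alpha$, and the trivial character has coefficient $O(1/p)$.

Given the restriction of $Z$ to $\ell_0$, its restrictions to the two planes are independent. Suppose that its only zero on $\ell_0$ is $Q\notin\ell_1\cup\ell_3$. Averaging over the lines through $Q$ in the first plane, we find that $f_1f_3$ has conditional mean $\sum_\chi c_1(\chi)c_3(\chi)\bar\chi(Q)+O(1/p)$. The same applies to $f_2f_4$, so
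\[
I=\sum_{\chi,\chi'}c_1(\chi)c_3(\chi)c_2(\chi')c_4(\chi')\,\frac1p\sum_{Q\in\ell_0}\overline{\chi(Q)\chi'(Q)}+O(1/p).
\]
If the two types on $\ell_0$ differ, \eqref{weil} gives $I\ll\alpha^2p^{-1/2}$.

If they agree, then each of $\ell_1,\ell_2$ meets each of $\ell_3,\ell_4$. The lines form a quadrilateral, and the type on each side consists of its two vertices. Only one $\chi'$ survives for each $\chi$, whence
\begin{equation}\label{quad}
I\ll\sum_\chi|c_1(\chi)c_2(\chi')|^2+\sum_\chi|c_3(\chi)c_4(\chi')|^2+\frac1p.
\end{equation}
We use the large values argument of Hal\'asz and Montgomery. By \eqref{weil}, the coefficients of $G_i$ at any $n$ nontrivial characters, of arbitrary types, satisfy $\sum|c|^2\le C_0\alpha(1+np^{-1/2})$ with an absolute constant $C_0$. Call a coefficient large if $|c|^2>2C_0\alpha p^{-1/2}$. Then the large coefficients of all types together satisfy $\sum|c|^2\le2C_0\alpha$.

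In the first sum in \eqref{quad}, the terms in which one coefficient is not large contribute $O(\alpha^2p^{-1/2})$. For fixed $\ell_1,\ell_2$, the types on these two lines determine $\ell_3,\ell_4$ up to $O(1)$ choices. So the terms in which both are large add up to $O(\alpha^2J^2)$ over all quadrilaterals. The second sum is symmetric.

In all, the sum of $|I|$ over the quadruples is $O(\alpha^2(J^2+J^4p^{-1/2}))$, as required.
\end{proof}

\section{A large sieve inequality}

This section is devoted to the following estimate.

\begin{lemma}\label{sieve}
Let $\mu$ be admissible and $0<H\le R^{13/3}$. Let $F$ and $\Psi$ be functions of a linear form on $\F^4$, invariant under nonzero scalars, with $\Psi$ real and
\[
|F|\le1,\qquad|F|^2\le\eta^2+\Psi,\qquad\E\,\Psi^2\le\Delta^4,\qquad|\widehat\Psi|\le p^{-2}.
\]
Then
\[
\int\sum_{\Xi\in\Lambda^4\cap H\mathcal K}|F(z\Xi)|\dd\mu\ll p^\epsilon\Big(H^{12}(\eta+R^{-3})+H^9\big(p^{1/2}\Delta+p^{1/4}R^{3/2}\big)\Big).
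\]
\end{lemma}

\subsection{Reductions}
The lattice $\Lambda_1=\Xi\Z^4$ has index $d\ll H^3$ in $\Lambda$, so $p\nmid d$. Let $\mu_d$ be the measure obtained from $\mu$ by choosing $\Lambda_1$ uniformly among the $O(d^{2+\epsilon})$ sublattices of index $d$, and passing to $d^{-1/3}(\Lambda_1,\Lambda_1\cap\Lambda')$. Then $\Lambda_1\cap\Lambda'$ is uniform among the sublattices of index $d$ in $\Lambda'$. Since Hecke correspondences preserve invariant measures, $\mu_d$ is admissible. Suppose the bound is known for the sum over surjective $\Xi:\Z^4\to\Lambda$. Applying it to $\mu_d$ and $Hd^{-1/3}$, multiplying by $d^{2+\epsilon}$ and summing over $d$ gives the lemma.

From now on $\Xi\in H\mathcal K$ is surjective. By (a) there are $O(H^{12})$ such maps for each $y$. So the $y$ which are not good contribute $O(H^{12}R^{-3})$, and we may assume that $\mu$ is supported on good $y$. The kernel of $\Xi$ is generated by a vector $u(\Xi)$ whose entries are, up to sign, the $3\times3$ minors. Thus $|u(\Xi)|\ll H^3$.

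For given $u$ and $Z\ne0$ we have
\begin{equation}\label{diagonal}
\int\#\{\Xi:\ u(\Xi)=\pm u,\ z\Xi\in\F^\times Z\}\dd\mu\ll1/p.
\end{equation}
Indeed, any two maps in $H\mathcal K$ onto unimodular lattices with the same kernel differ by a bounded linear map of determinant $\pm1$. By unfolding, the mean number of such $\Xi$ over $\Lambda\in\mathcal X$ is $O(1)$. Further, $\Xi$ and $Z$ determine $\Lambda'$, and $\mu\le p\dd y$.

\subsection{Frames}
Let $C$ be a large constant depending on $\mathcal K$. Consider the $O(\log^2p)$ pairs $A\le B$ in $2^{\Z}$ with $AH\ge1/2$ and $D:=AB\le CH^4$. Let $\sigma\in[0,p)$ be a multiple of $B/A$. An \emph{$(A,B,\sigma)$-frame} of $y$ is a primitive pair $(n_1,n_2)$ in $\Lambda^*$ with
\[
|n_1|\le CA,\quad|n_2|\le CB,\quad|n_1\wedge n_2|\ge D/C,\quad m:=(\sigma n_1+n_2)/p\in\Lambda'^*.
\]
The last condition says that we may take $z=\sigma n_1+n_2$. The pair $(n_1,m)$ is then primitive in $\Lambda'^*$. The cross product of $n_1$ and $n_2$ lies in $\Lambda'$, so a good $y$ has frames only if
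\begin{equation}\label{Dlarge}
D\gg p^{1/3}/R.
\end{equation}

Given such frames of $y$ and of $\tilde y$, we have
\begin{equation}\label{offdiagonal}
\#\big\{(\Xi,\tilde\Xi):\ u(\Xi)\ne\pm u(\tilde\Xi),\ n_i\Xi=\tilde n_i\tilde\Xi\ (i=1,2)\big\}\ll(H^4/D)^4.
\end{equation}
For the four columns of $(\Xi,\tilde\Xi)$ are linearly independent vectors of length $O(H)$ in the lattice $\{(v,\tilde v)\in\Lambda\oplus\tilde\Lambda:n_i\cdot v=\tilde n_i\cdot\tilde v\}$. This lattice has rank four and covolume at least $|n_1\wedge n_2|$, so (a) applies.

Fix $A,B$. Let $\Theta(\sigma)$ be the $\mu$-integral of the number of $(A,B,\sigma)$-frames, and put $\tau=D^4/(pH^4)$.

\begin{lemma}\label{frames}
There is a set $\mathcal H=\mathcal H_{A,B}$ with $|\mathcal H|\ll1/\tau$ and $\sum_{\sigma\notin\mathcal H}\Theta(\sigma)^2\ll p^\epsilon\tau$.
\end{lemma}
\begin{proof}
For fixed $\Lambda'$, the lattices $\Lambda=\Lambda'+\Z v/p$ form the projective plane $\PP(\Lambda'/p\Lambda')$. Write $\mu=\int\mu_{\Lambda'}\dd\Lambda'$, with respect to the invariant probability measure. By admissibility, almost every $\mu_{\Lambda'}$ satisfies the hypotheses of Lemma \ref{rich}. Let $\mathcal N_\sigma(\Lambda')$ be the set of pairs which are $(A,B,\sigma)$-frames of some good $(\Lambda,\Lambda')$. The condition $n_1\in\Lambda^*$ defines a line $\ell(n_1)$ of the plane. Hence
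\[
\Theta(\sigma)\le\int\sum_{(n_1,n_2)\in\mathcal N_\sigma(\Lambda')}\mu_{\Lambda'}(\ell(n_1))\dd\Lambda'=\Theta_1(\sigma)+\Theta_2(\sigma),
\]
where the two terms come from rich and poor lines respectively. Lemma \ref{siegel}, applied to the pairs $(n_1,m)$ in $\Lambda'^*$, gives
\begin{equation}\label{meanframes}
\int|\mathcal N_\sigma(\Lambda')|\dd\Lambda'\ll p^2A^3(B/p)^3=D^3/p.
\end{equation}

We claim that, for fixed $\Lambda'$, each line arises from $O(\kappa)$ triples $(\sigma,n_1,n_2)$, where $\kappa=1+RD^2/p$. The line determines the lattice $p\Lambda'^*+\Z n_1$, of covolume $p$. This lattice lies in $\Lambda^*$ for some good pair, so its minimum is at least $1/R$. It contains $(n_1,n_2)$ as a primitive pair. By (c), and since $D^3\ll p^2$, there are $O(\kappa)$ choices for $\Z n_1+\Z n_2$. By (b) there are then $O(1)$ choices for $n_1$. As $|n_1|\asymp A$, we have $n_2=\pm n_2^0+jn_1$ with $j$ in an interval of length $O(B/A)$, and $\sigma+j$ is determined modulo $p$. Since $\sigma$ is a multiple of $B/A\ll H^6<p$, there are $O(1)$ choices for $(\sigma,j)$. This proves the claim.

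By H\"older's inequality, \eqref{meanframes} and Lemma \ref{rich}, we get $\sum_\sigma\Theta_2(\sigma)^3\ll(D^3/p)^2\kappa p^{-1+\epsilon}$. There are at most $p$ values of $\sigma$, so
\[
\sum_\sigma\Theta_2(\sigma)^2\ll p^\epsilon\kappa^{2/3}D^4p^{-5/3}=p^\epsilon\tau\,(\kappa H^6/p)^{2/3}\ll p^\epsilon\tau.
\]
In the last step we used $H^6\le p$ and $RH^{14}\le R^{185/3}\le p^2$.

For rich lines, Lemma \ref{rich} gives $\sum_\sigma\Theta_1(\sigma)\ll\kappa$. If $RD^2\le p$, then $\kappa\le2$, and $\mathcal H=\{\sigma:\Theta_1(\sigma)>\tau\}$ has the required properties. If $RD^2>p$, then $\sum\Theta_1(\sigma)^2\ll\kappa^2\ll\tau R^2H^4/p\le\tau$, and we take $\mathcal H$ empty.
\end{proof}

Call a frame \emph{heavy} if $\sigma\in\mathcal H_{A,B}$. For each $y$ having a heavy frame, select one, measurably. This gives a decomposition
\[
\mu=\mu_0+\sum_{A,B}\ \sum_{\sigma\in\mathcal H_{A,B}}\mu_{A,B,\sigma},
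\]
where $\mu_0$ is supported on the $y$ with no heavy frame.

\subsection{Pairs with no heavy frame}
For $Z\ne0$ modulo scalars, put $\nu(Z)=\int\#\{\Xi:z\Xi\in\F^\times Z\}\dd\mu_0$. Then $\sum\nu(Z)\ll H^{12}$, and we claim that
\begin{equation}\label{energy}
\sum_Z\nu(Z)^2\ll p^{-1+\epsilon}H^{12}.
\end{equation}
The left side measures the pairs $(y,\Xi)$, $(\tilde y,\tilde\Xi)$ giving the same $Z$. By \eqref{diagonal}, those with equal kernels contribute $O(H^{12}/p)$.

Suppose the kernels are generated by $u\ne\pm\tilde u$. Then $0<|u\wedge\tilde u|\ll H^6\le R^{26}$, so $u,\tilde u$ are independent modulo $p$. Hence $Z$ lies in the reduction of the lattice $\Pi=\{h\in\Z^4:h\cdot u=h\cdot\tilde u=0\}$, which has covolume $O(H^6)$. Take a reduced basis $h_1,h_2$ of $\Pi$, and define $A,B$ by $AH\le|h_1|<2AH$ and $BH\le|h_2|<2BH$. The map $n\mapsto n\Xi$ is an isomorphism from $\Lambda^*$ onto $\Z^4\cap u^\perp$ which multiplies lengths by $\asymp H$. So $h_i=n_i\Xi=\tilde n_i\tilde\Xi$ for primitive pairs $(n_1,n_2)$ and $(\tilde n_1,\tilde n_2)$.

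If $Z$ were proportional to $h_1$, then $n_1/p$ would be a vector of $\Lambda'^*$ of length $O(H^2/p)$. This is impossible for good $y$. So $Z$ is proportional to $\sigma h_1+h_2$ for some $\sigma\in[0,p)$. Replacing $h_2$ by $h_2+jh_1$ with $0\le j<B/A$, we may take $\sigma$ to be a multiple of $B/A$. Both pairs are now $(A,B,\sigma)$-frames, and $\sigma\notin\mathcal H_{A,B}$. By \eqref{offdiagonal} and Lemma \ref{frames}, these terms contribute
\[
\ll\sum_{A,B}\Big(\frac{H^4}D\Big)^4\sum_{\sigma\notin\mathcal H_{A,B}}\Theta(\sigma)^2\ll p^{-1+\epsilon}H^{12}.
\]
This proves \eqref{energy}. Two applications of Cauchy's inequality now give
\begin{equation}\label{light}
\sum_Z\nu(Z)|F(Z)|\ll H^6\big(\eta^2H^{12}+\|\nu\|_2\,p^{3/2}\Delta^2\big)^{1/2}\ll H^{12}\eta+H^9p^{1/2+\epsilon}\Delta.
\end{equation}

\subsection{Pairs with a heavy frame}
Fix $A,B$ and $\sigma\in\mathcal H_{A,B}$, and suppose that $\mu_{A,B,\sigma}$ has mass $\beta_\sigma>0$. Using the selected frame, send $(y,\Xi)$ to $h=(n_1\Xi,n_2\Xi)$. This lies in a box $\mathcal B$ of integer points, centred at $0$, with $|h_1|\ll AH$ and $|h_2|\ll BH$. Thus $|\mathcal B|\asymp D^4H^8$. Moreover $z\Xi$ is proportional to $Z_h=\sigma h_1+h_2$. Let $\nu_\sigma$ be the resulting measure on $\mathcal B$. By \eqref{diagonal} and \eqref{offdiagonal},
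\[
|\mathcal B|\sum_h\nu_\sigma(h)^2\ll D^4H^8\Big(\frac{\beta_\sigma H^{12}}p+\frac{\beta_\sigma^2H^{16}}{D^4}\Big)=H^{24}(\beta_\sigma\tau+\beta_\sigma^2).
\]
So the contribution of $\mu_{A,B,\sigma}$ is
\begin{equation}\label{heavy}
\ll H^{12}\big((\beta_\sigma\tau)^{1/2}+\beta_\sigma\big)\Big(\E_{h\in\mathcal B}|F(Z_h)|^2\Big)^{1/2}.
\end{equation}

Let $h',h''$ be independent and uniform in $\mathcal B$. The law of $h'-h''$ dominates a constant multiple of the uniform law on $\mathcal B$, and the law of $Z_{h'-h''}$ has nonnegative Fourier transform. Since $|\widehat\Psi|\le p^{-2}$, we get
\[
\E_h|F(Z_h)|^2\ll\eta^2+p^2\operatorname{Prob}(Z_{h'-h''}=0)\ll\eta^2+p^2\Big(\frac{N_0}{DH^2}\Big)^4.
\]
Here $N_0$ counts the integers $a\ll AH$, $b\ll BH$ with $p\mid\sigma a+b$. Take any good $y$ with an $(A,B,\sigma)$-frame. Then $(an_2-bn_1)/p$ is a vector of length $O(DH/p)$ in $\Z n_1+\Z m\subset\Lambda'^*$. This plane lattice has covolume $\asymp D/p$ and minimum at least $p^{-1/3}/R$. By (b) and \eqref{Dlarge},
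\[
\frac{N_0}{DH^2}\ll\frac1{DH^2}+\frac R{p^{2/3}H}+\frac1p\ll\frac R{p^{1/3}H^2}.
\]
As $|F|\le1$, the last factor in \eqref{heavy} is therefore
\[
\ll\eta+\min\{1,R^2p^{1/3}H^{-4}\}\le\eta+R^{3/2}p^{1/4}H^{-3}.
\]
Finally $\sum_\sigma((\beta_\sigma\tau)^{1/2}+\beta_\sigma)\ll1$, because $\sum\beta_\sigma\le1$ and $|\mathcal H|\tau\ll1$. Summing \eqref{heavy} over $\sigma,A,B$ and adding \eqref{light} proves Lemma \ref{sieve}.\qed

\section{Conclusion}

By \eqref{skew} and Lemma \ref{char}, every $F$ in \eqref{lifted} satisfies the hypotheses of Lemma \ref{sieve} with
\[
\eta\ll p^\epsilon Y^2R^{-2},\qquad\Delta\ll(q/p)^{1/2}\big(J^{-1/2}+p^{-1/8}\big)\ll(q/p)^{1/2}YR^{-4}.
\]
Since $H=T/R$, we obtain
\[
\int|\mathcal F_Y|\dd\mu\ll p^\epsilon\Big(\frac{Y^2T^6}{R^2}+\frac{YT^3\sqrt q}R+T^3p^{1/4}R^{9/2}\Big).
\]
By \eqref{range}, $p^{1/4}R^{9/2}=R^{25/2}\le\sqrt q/R$. This proves \eqref{goal}. We insert \eqref{goal} in Lemma \ref{reduction} and use $T^3\le R^{16}\le R\sqrt q$, to get
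\[
\int r\dd\mu\ll\frac{q^2}p+p^\epsilon\Big(\frac{T^3\sqrt q}{R^2}+\frac qR\Big)\ll\frac{q^2}p+\frac{p^\epsilon q}R.
\]
This completes the proof of Proposition \ref{count}. With Lemma \ref{thick} it gives
\[
\mathcal S(N)\ll q+p^\epsilon\min\{(pq)^{1/2},p^{31/32}\}
\]
uniformly in $N$. The last term of \eqref{afe} is negligible, because there are $O(M^2)$ forms and $\|f\|\gg1$. Theorem \ref{main} follows.

For Theorem \ref{average}, note that neither $\mu$ nor $W$ in Lemma \ref{thick} depends on $q$. The sum of $r(y)$ over $K\le q\le2K$ is at most $N_1N_2$, where $N_1=N_{\Lambda^*}(4K/W)$ and $N_2=N_{\Lambda'}(2W)$. Let $\bar N_i$ be the mean of $N_i$ with respect to $\dd y$, so that $\bar N_1\bar N_2\asymp K^3/p$. By Lemma \ref{siegel}, $N_i-\bar N_i$ has norm $O(\bar N_i)$ in $L^1(\mu)$ and $O(\bar N_i^{1/2})$ in $L^2(\mu)$. Hence
\[
\int N_1N_2\dd\mu\ll K^3/p+(K^3/p)^{1/2}.
\]
Lemma \ref{thick} now gives $\sum_q\mathcal S(N)\ll K^2+(Kp)^{1/2}$, and Theorem \ref{average} follows from \eqref{afe}.

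\end{document}
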